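\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOt}{\widetilde{\mathcal{O}}}
\newcommand{\per}{\textsf{per}}
\newcommand{\LF}{\textsf{LF}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\defDSproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textsc{#1}\\ \textbf{Preprocess:} #2\\ \textbf{Query:} #3\end{minipage}}\vspace{2mm}\par}

\title{Compressed Text Indexing: From Reporting to Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
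We show how to count the non-overlapping occurrences of a pattern, and how to evaluate a general class of statistics on clusters of occurrences, in compressed space. To our knowledge, all earlier indexes for these queries either take $\Omega(n)$ bits for a text of length $n$, however repetitive it is, or have a query time that grows with the output count or with the size of the compressed text.

Our framework answers a query for any pattern of length $m$ in $\cO(m^2\log^3 n)$ time. It takes $\cO(r)$ words, where $r$ is the number of BWT runs, or $\delta$-optimal space, where $\delta$ is the substring complexity. We prove that the exponent two is optimal for a black box of this kind.

We then prove a combinatorial lemma: for the fragments that cross a fixed position and have few borders, the whole cluster of overlapping occurrences is determined by polylogarithmically many thresholds. It yields an index of $\delta\log^{\cO(1)}n$ words that counts non-overlapping occurrences in the optimal $\cO(m)$ time for every pattern with polylogarithmically many borders. Finally, we show that patterns with many borders can encode path counting in graphs.
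\end{abstract}

\section{Introduction}

An index for a text $T=T[1\dd n]$ answers questions about the occurrences of a pattern $P=P[1\dd m]$ in $T$. Many such questions ask for a single number that depends on how the occurrences are arranged. The classical example is the \emph{string statistics problem}: find the size of a largest set of pairwise non-overlapping occurrences. The minimal augmented suffix tree solves it with $\cO(n)$ words and $\cO(m)$ query time~\cite{AP96,BLOP02}.

Bals, Charalampopoulos, Lachish, Pissis, and Verbeek~\cite{Bals26} recently gave a common explanation for such bounds. At most $n$ substrings have more occurrences than letters. Their answers can be stored, and every other pattern is handled by listing its occurrences. The same paper counts non-overlapping occurrences in $\cO(n\log\sigma)$ bits, where $\sigma$ is the alphabet size. Pissis and Thankachan~\cite{PT26} improved the query time in that space to $\cO(m\log_\sigma^\epsilon n)$, and reached $\cO(m)$ with $\cO(n(\log\log n)^2)$ further bits.

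For highly repetitive texts even $n$ bits are far too many. The space is then measured by the number $r$ of runs in the Burrows--Wheeler transform (BWT), by the size $g$ of a run-length grammar for $T$, or by the substring complexity $\delta$. Plain occurrences can be counted efficiently within all these budgets~\cite{GNP20,Nav19,CEKNP21,KNO24,NP25}. Gibney, Macnichol, and Thankachan~\cite{GMT25} \emph{report} non-overlapping occurrences in $\cO(r)$ words, and their question about counting in small space is the one taken up in~\cite{Bals26}. We know of no index of compressed size that counts them in time polynomial in $m$ and $\log n$. The approach of~\cite{Bals26} does not give one: the text $\mathtt{a}^n$ has $r=2$, but $\Omega(n)$ of its substrings have $\Omega(n)$ occurrences each.

We resolve this by reporting \emph{clusters}, with multiplicities, in place of occurrences. Call the distance between two consecutive occurrences of $P$ a \emph{gap}. Fix an integer $\beta\ge0$ at preprocessing time and let $L=\max\{m-1,\beta\}$. Cutting the sorted list of occurrences at every gap larger than $L$ splits it into clusters. For $\beta=0$, these are the maximal chains of overlapping occurrences, and we call them \emph{overlap clusters}. A \emph{cluster statistic} has the form
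\[F(P)=\bigoplus\nolimits_{C} f_P(C),\]
where $C$ ranges over the clusters, $\oplus$ is an associative and commutative constant-time operation on $\cO(1)$-word values, and $f_P$ is \emph{mergeable}. This means that every list of consecutive occurrences within a cluster has an $\cO(1)$-word summary that depends only on $P$ and the gaps. After $\cO(m)$-time preprocessing of $P$, each of the following must take $\cO(1)$ time: producing the summary of a single occurrence, combining the summaries of two adjacent lists given the gap between them, and computing $f_P(C)$ from the summary of $C$.

\begin{theorem}[Algorithmic Framework]\label{thm:framework}
Let $F$ be a cluster statistic.
\begin{enumerate}
\item[(a)] If $\beta=0$, there is an index of $\cO(r)$ words that returns $F(P)$ in $\cO(m^2\log^3n)$ time.
\item[(b)] For every $\beta$ and every run-length grammar for $T$ with $g$ rules, there is an index of $\cO(g)$ words that returns $F(P)$ in $\cO(m(m+\beta)\log^3n)$ time.
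\end{enumerate}
\end{theorem}

Our second result reaches optimal time. A \emph{border} of $P$ is a non-empty proper prefix of $P$ that is also a suffix. A \emph{shape statistic} is a sum $\sum_C f(C)$ over the overlap clusters, where $f(C)$ is an $\cO(\log n)$-bit integer that depends only on the gaps of $C$ and on which pairs in $C$ overlap.

\begin{theorem}\label{thm:optimal}
For every shape statistic $F$ and every integer $t\ge2$, there is an index of $\delta\,(t\log n)^{\cO(1)}$ words that returns $F(P)$ in $\cO(m)$ time for every pattern $P$ with at most $t$ borders.
\end{theorem}

The text is arbitrary here, and a cluster may span all of it. The condition on $P$ is mild: a pattern has $\cO(h\log m)$ borders unless one of them has exponent at least $h$, that is, is at least $h$ times as long as its smallest period. Throughout, $\cOt$ hides factors polylogarithmic in $n$.

\begin{corollary}\label{cor:noc}
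The size of a largest set of non-overlapping occurrences of $P$ can be computed
\begin{enumerate}
\item[(a)] in $\cO(m^2\log^3n)$ time for every $P$, using $\cO(r)$ words or $\cO\bigl(\delta\log\frac{n\log\sigma}{\delta\log n}\bigr)$ words;
\item[(b)] in $\cO(m)$ time for every $P$ with at most $\log^c n$ borders, for any constant $c$, using $\cOt(\delta)$ words.
\end{enumerate}
\end{corollary}

Further applications include covered positions and consecutive occurrences with bounded gaps.

We do not obtain $\cO(m)$ time for all patterns, and we prove two statements about this. First, the quadratic time in Theorem~\ref{thm:framework} is unconditionally optimal, up to logarithmic factors, when the statistic is a black box (Theorem~\ref{thm:oracle}). Second, counting non-overlapping occurrences of all patterns in $\cOt(\delta)$ space and $\cOt(m)$ time would let us count the three-edge paths between two query vertices of a layered $E$-edge graph in $\cOt(E)$ space and $\cOt(E^{3/4})$ time (Theorem~\ref{thm:paths}). We make no attempt to optimize preprocessing time.

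Several ingredients come from earlier work. Storing the answers for a few expensive patterns is the idea of~\cite{Bals26}. Weighting the occurrences that cross a grammar rule by the multiplicity of the rule is due to Navarro~\cite{Nav19}. Goto et al.~\cite{GBIT12} propagate chains of overlapping occurrences through a grammar to compute, offline, the non-overlapping frequencies of all substrings of one length. The three kinds of thresholds in Lemma~\ref{lem:thresholds} correspond to the sides of the triangles with which Radoszewski~\cite{Rad23} describes a single overlap. Our $\cO(r)$-word index uses Rauzy induction, whose sources we give in Section~\ref{sec:bwt}.

\paragraph{Paper organization.} Section~\ref{sec:lemmas} contains the two combinatorial lemmas. Sections~\ref{sec:framework} and~\ref{sec:optimal} prove Theorems~\ref{thm:framework} and~\ref{thm:optimal}. Section~\ref{sec:apps} gives the applications, and Section~\ref{sec:limits} the two limitations.

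\section{The Combinatorial Lemmas}\label{sec:lemmas}

We work in the word RAM with $\Theta(\log n)$-bit words and an integer alphabet of size $n^{\cO(1)}$. We write $\per(S)$ for the smallest period of $S$. The \emph{periodicity lemma}~\cite{FW65} states that if $p$ and $q$ are periods of $S$ with $p+q\le|S|$, then so is $\gcd(p,q)$.

The substring complexity is $\delta=\max_k d_k/k$, where $d_k$ is the number of distinct length-$k$ substrings of $T$. A \emph{run-length grammar} has rules of the forms $X\to a$, $X\to YZ$, and $X\to Y^k$ with $k\ge2$, and it generates only $T$. We identify a nonterminal with the string it generates, and write $\nu(X)\ge1$ for the number of parse-tree nodes labeled $X$. We use three known bounds:
\begin{itemize}
\item $\delta=\cO(g)$ for every run-length grammar with $g$ rules~\cite{KNP23};
\item some run-length grammar has $g=\cO\bigl(\delta\log\frac{n\log\sigma}{\delta\log n}\bigr)$ rules, which is the \emph{$\delta$-optimal} space bound~\cite{KNO24};
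\item $r=\cO(\delta\log^2n)$~\cite{KK20}.
\end{itemize}

The first lemma replaces the bound on frequent substrings in~\cite{Bals26}. It counts only the occurrences at designated positions.

\begin{lemma}\label{lem:heavy}
For each $m\in[2,n]$, let $L_m\ge1$ and let $\mathcal{Z}_m$ be a multiset of at most $kL_m$ positions of $T$. For a string $P$ of length $m$, let $w(P)$ be the number of elements of $\mathcal{Z}_m$ at which $P$ occurs. Call $P$ \emph{heavy} if $w(P)>mL_m\log n$. Then there are $\cO(k)$ heavy strings in total.
\end{lemma}
\begin{proof}
The weights of the strings of length $m$ sum to at most $kL_m$, so at most $k/(m\log n)$ of these strings are heavy. Summing over $m\le n$ gives $\cO(k)$.
\end{proof}

For the second lemma, fix a string $S=YZ$ of length at most $n$, and let $b=|Y|$. For $1\le x\le|Y|$ and $1\le y\le|Z|$, let $P_{x,y}=S[b-x+1\dd b+y]$. We call this fragment the \emph{reference occurrence}, and we name every other occurrence of $P_{x,y}$ in $S$ by its \emph{shift} from the reference. Let $C_{x,y}$ be the overlap cluster of $P_{x,y}$ in $S$ that contains shift $0$. The \emph{description} of $(x,y)$ consists of:
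\begin{itemize}
\item the set of shifts in $C_{x,y}$;
\item the pairs of these occurrences that overlap;
\item for each of these occurrences, whether it lies in $Y$, lies in $Z$, or \emph{crosses} from $Y$ to $Z$.
\end{itemize}
The pair $(x,y)$ is \emph{tame} if $P_{x,y}$ has at most $t$ borders. For a set $\Lambda$ of integers, pairs $(x,y)$ and $(x',y')$ are \emph{$\Lambda$-equivalent} if, for every $\lambda\in\Lambda$,
\[x\le\lambda\iff x'\le\lambda,\qquad y\le\lambda\iff y'\le\lambda,\qquad x+y\le\lambda\iff x'+y'\le\lambda.\]

\begin{lemma}\label{lem:thresholds}
For every $t\ge2$, there is a set $\Lambda$ of $t^{\cO(1)}\log n$ integers such that any two $\Lambda$-equivalent tame pairs have the same description.
\end{lemma}
\begin{proof}
Put the numbers $2^k-1$, for $0\le k\le\log n+1$, into $\Lambda$. Equivalent pairs then share the power of two $\ell$ with $\ell\le x+y<2\ell$. Fix $\ell$ and let $q=\ell/(4(t+1))$. A string $P$ has at least $|P|/\per(P)-1$ borders, so $\per(P_{x,y})>q$ for every tame pair.

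\step{A core with a large period.}
If $x\ge\ell/2$, let $B$ be the last $\ell/2$ letters of $Y$. Otherwise $y\ge\ell/2$, and we let $B$ be the first $\ell/2$ letters of $Z$. The reference occurrence contains $B$, and equivalent pairs make the same choice. If $\per(B)\ge q$, the \emph{core} of $(x,y)$ is the fragment $K=B$.

Suppose that $p=\per(B)<q$, and let $R$ be the maximal fragment of $S$ that contains $B$ and has period $p$. The reference occurrence of a tame pair is not contained in $R$. It therefore contains the letter just before $R$ or, failing that, the letter just after $R$. One threshold on $x$ decides between these cases, and we add it to $\Lambda$. The core $K$ is the smallest fragment that contains $B$ and this letter.

Again $\per(K)\ge q$. Indeed, let $K'$ be $K$ without the extra letter, and suppose that $K$ has a period $p'<q$. As $p+p'\le|K'|$, the string $K'$ has period $\gcd(p,p')$. Then so does $K$, because $K$ has period $p'$ and $|K'|\ge p'$. Hence $K$ has period $p$, which contradicts the maximality of $R$.

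There are at most four cores for each $\ell$. Fix one of them, $K$, and let $\mathcal{P}\ne\emptyset$ be the set of tame pairs with this $\ell$ and this core. It suffices to find $t^{\cO(1)}$ thresholds for $\mathcal{P}$.

\step{Few neighborhoods.}
An \emph{offset} is an integer $o$ such that shifting $K$ by $o$ gives an occurrence of $K$ in $S$. For $(x,y)\in\mathcal{P}$, the shift of every occurrence of $P_{x,y}$ is an offset. Distinct offsets differ by at least $q$, so an interval of length $\cO(\ell)$ contains $\cO(t)$ of them.

Let $o^-\le0\le o^+$ be the smallest and the largest shift in any of the clusters $C_{x,y}$ with $(x,y)\in\mathcal{P}$. Let $O$ be the set of offsets in $[o^-,o^+]$. The \emph{neighborhood} of $o\in O$ is $S[b+o-4\ell+1\dd b+o+4\ell]$, padded with blanks outside $S$. We claim that there are only $t^{\cO(1)}$ distinct neighborhoods.

Only $\cO(t)$ offsets are within $4\ell$ of $o^-$, $0$, or $o^+$. By symmetry, it remains to consider $4\ell\le o\le o^+-4\ell$. Take a pair in $\mathcal{P}$ whose cluster contains $o^+$, and let $Q$ be its pattern. This single cluster covers $S[b+1\dd b+o^+]$, and hence all the neighborhoods in question. Choose a minimal subset of the cluster that keeps the first and last occurrences and in which consecutive members overlap. Members two steps apart do not overlap, so their starts differ by at least $\ell$. A neighborhood thus meets at most $20$ members. The distance between consecutive members is $|Q|$ minus the length of a border of $Q$, so it takes at most $t$ values. The members meeting a neighborhood therefore spell one of $t^{\cO(1)}$ strings, each of length at most $12\ell$. Within such a string, the neighborhood is located by one of $\cO(t)$ occurrences of $K$. This proves the claim.

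\step{The thresholds.}
For $o\in O$, let $u(o)$ be the length of the longest common suffix of $Y$ and $S[1\dd b+o]$. Let $v(o)$ be the length of the longest common prefix of $Z$ and $S[b+o+1\dd|S|]$. Cap both at $2\ell$. Add to $\Lambda$ the numbers $u(o)$ and $v(o)$, and every distance $|o-o'|<2\ell$ from $o$ to an offset $o'$. These $\cO(t)$ numbers are determined by the neighborhood of $o$, so we add $t^{\cO(1)}$ numbers in total.

Let $(x,y)\in\mathcal{P}$ and $o,o'\in O$. Then:
\begin{itemize}
\item $P_{x,y}$ occurs at shift $o$ if and only if $x\le u(o)$ and $y\le v(o)$;
\item occurrences at shifts $o$ and $o'$ overlap if and only if $x+y>|o-o'|$;
\item an occurrence at shift $o$ lies in $Y$ if and only if $y\le-o$, and in $Z$ if and only if $x\le o$.
\end{itemize}
Since $0\in O$ and $x+y<2\ell$, each of these tests either is a comparison with an element of $\Lambda$ or has the same outcome throughout $\mathcal{P}$. Equivalent pairs in $\mathcal{P}$ thus have the same occurrences with shifts in $O$, the same overlaps among them, and the same classification. Their clusters are contained in $O$, so both are the connected component of $0$ in the same overlap graph.
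\end{proof}

\section{Algorithmic Framework}\label{sec:framework}

In both parts of Theorem~\ref{thm:framework}, we choose the multisets of Lemma~\ref{lem:heavy}, with $L_m=\max\{m-1,\beta\}$ and $k=\cO(r)$ or $k=\cO(g)$. We store the answers for the heavy patterns and for the single letters of $T$, of which there are at most $\min\{r,g\}$. Every other pattern has $m\ge2$ and $w(P)\le mL\log n$. We show how to list its clusters, in groups with multiplicities, in $\cO((m^2+w(P))\log^2n)$ time. This proves the theorem, because a value with multiplicity $c$ can be aggregated in $\cO(\log c)$ time by doubling.

\subsection{Space Bounded by BWT Runs}\label{sec:bwt}

An \emph{interval exchange} with $k$ \emph{pieces} is a permutation of $[1,N]$ together with a partition of $[1,N]$ into $k$ intervals, on each of which it is a translation. Suppose that each piece is labeled with a word. Following a cycle of the permutation and concatenating the labels then spells a cyclic word. We handle factors of these words only through $\cO(1)$-word summaries that can be concatenated in $\cO(1)$ time.

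The next lemma uses Rauzy induction~\cite{Rau79} with the acceleration of Zorich~\cite{Zor96}. The bound on the number of phases is in the spirit of Erickson and Nayyeri~\cite{EN13}. A version with the same running time and numerical weights was recently applied to the BWT in~\cite{MUS26}. We need labels that do not commute, so we include a proof.

\begin{lemma}\label{lem:rauzy}
In $\cO(k\log^2(2N))$ time, the cycles of a labeled interval exchange can be partitioned into at most $k$ groups. For each group we obtain the number of its cycles and the summary of a word that each of them spells from a suitable starting point.
\end{lemma}
\begin{proof}
Let $\lambda_a$ and $\mu_a$ be the length and the label of piece $a$. The \emph{top order} sorts the pieces by their domains, and the \emph{bottom order} by their images. Let $a$ and $b$ be the last pieces in the top and bottom order, respectively. If $a=b$, this piece consists of $\lambda_a$ fixed points. We output it as a group and delete it.

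Otherwise, we remove the last $\min\{\lambda_a,\lambda_b\}$ elements of the ground set and shortcut the cycles through them. The longer of the two pieces is the \emph{winner}, and the other is the \emph{loser}.
\begin{itemize}
\item If $a$ wins, the removed elements are the image of $b$ and lie in the domain of $a$. We subtract $\lambda_b$ from $\lambda_a$, replace $\mu_b$ by $\mu_b\mu_a$, and move $b$ to just after $a$ in the bottom order.
\item If $b$ wins, the removed elements are the domain of $a$ and lie in the image of $b$. We subtract $\lambda_a$ from $\lambda_b$, replace $\mu_a$ by $\mu_b\mu_a$, and move $a$ to just after $b$ in the top order.
\end{itemize}
A winner whose length drops to zero is deleted. Such a step preserves the cycles and their cyclic words. A \emph{phase} is a maximal sequence of steps with the same winner, with ties resolved in favor of the current winner.

\step{One phase.}
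Suppose that $a$ wins; the other case is symmetric. Let $\mathcal{B}$ be the list of pieces after $a$ in the bottom order, and let $s$ be their total length. The steps rotate $\mathcal{B}$. The phase consists of $c=\lfloor\lambda_a/s\rfloor$ full rotations, which append $\mu_a^c$ to every label in $\mathcal{B}$, followed by a partial rotation. The latter takes the longest suffix of $\mathcal{B}$ of total length at most $\lambda_a-cs$, appends $\mu_a$ to its labels, and moves it to the front of $\mathcal{B}$.

We keep each order in a balanced tree with split, join, and subtree sums of the lengths. Words are appended only to ranges of the bottom order, and prepended only to ranges of the top order. We keep these words as lazy tags in the respective trees. The current label of a piece is its initial label, preceded by its top tags and followed by its bottom tags, and it can be read along two root paths. With repeated squaring for $\mu_a^c$, a phase takes $\cO(\log 2N)$ time.

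\step{The number of phases.}
Let $x_i$ and $y_i$ be the lengths of the winner before and after phase $i$. Lengths never increase, so the phases without a deletion satisfy $\sum_i\log(x_i/y_i)\le k\log N$. If neither phase $i$ nor phase $i+1$ deletes a piece, then the winner of phase $i$ is the first loser of phase $i+1$. Hence $x_{i+1}\ge y_i+y_{i+1}\ge2\sqrt{y_iy_{i+1}}$, that is,
\[\log(x_{i+1}/y_{i+1})\ge1+\tfrac12(\log y_i-\log y_{i+1}).\]
By telescoping, a series of $j$ consecutive phases without a deletion contributes at least $j-1-\frac12\log N$ to the sum. There are $k$ deletions and hence at most $k$ maximal series. The number of phases is therefore $\cO(k\log 2N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framework}(a)]
Append a unique smallest letter to $T$ and rank the suffixes lexicographically. The permutation $\LF$ maps the rank of the suffix at position $i$ to that of the suffix at position $i-1$, cyclically. It is a translation on every BWT run. The suffixes starting with a string $U$ form the \emph{range} of $U$. With $\cO(r)$ words, each of the following takes $\cO(\log n)$ time: finding the run that contains a rank, evaluating $\LF$, and computing the range of $cU$ from that of $U$ for a letter $c$~\cite{GNP20}.

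Call the first rank of a run its \emph{head}. For every head, with its suffix at position $s$, put $s,s+1,\ldots,s+m-2$ into $\mathcal{Z}_m$, omitting positions beyond $n$. A stored answer is keyed by the length of its pattern and the first rank of its range, so a lookup takes $\cO(m\log n)$ time. Assume now that $P$ occurs in $T$ and that its answer is not stored.

\step{Clusters as blocks of positions.}
Let $\mathcal{V}$ consist of the empty string and of the proper suffixes of $P[1\dd d]$, for all periods $d<m$ of $P$. It has at most $m^2$ elements, each of length at most $m-2$. Let $\mathcal{D}$ be the set of positions at which $VP$ occurs for some $V\in\mathcal{V}$. A \emph{block} is a maximal interval of positions in $\mathcal{D}$.

Every block ends with an occurrence of $P$, because $\mathcal{V}$ is closed under taking suffixes. Consider consecutive occurrences $i$ and $i+d$. If $d<m$, then $d$ is a period of $P$ and all positions between them are in $\mathcal{D}$. If $d\ge m$, then $i+1\notin\mathcal{D}$, since the next occurrence is at least $m-1$ positions away. Hence each block contains exactly one overlap cluster.

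\step{Blocks as parts of cycles.}
Let $D$ be the set of ranks of the positions in $\mathcal{D}$. It is a union of at most $m^2$ ranges, which we compute from the range of $P$ in $\cO(m^2\log n)$ time. A head in $D$ is followed by an occurrence of $P$ within $m-2$ positions, so $D$ contains at most $w(P)$ heads. Let $k=m^2+w(P)$.

Cut the intervals of $D$ at the heads and at the two ends of the range of $P$. This gives $\cO(k)$ intervals, which $\LF$ translates to disjoint intervals. After $\cO(k)$ further cuts, each image lies inside $D$ or outside $D$. Keeping only the arcs $z\to\LF(z)$ within $D$ splits $D$ into paths, and these are exactly the blocks read from right to left.

The last elements of the paths form $\cO(k)$ intervals, and so do the first elements. We map the former to the latter in increasing order, and renumber $D$ consecutively. The result is an interval exchange with $\cO(k)$ pieces, computed in $\cO(k\log n)$ time. Label a piece $\mathtt{1}$ if it lies in the range of $P$, and $\mathtt{0}$ otherwise. Append $\#$ to the label if the piece consists of last elements of paths. Every cycle then spells a sequence of reversed blocks, each followed by $\#$.

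\step{Summaries.}
For a factor without $\#$, we store its numbers of leading and trailing zeros and, if it contains a $\mathtt{1}$, the summary of its list of occurrences in text order. For a factor with $\#$, we store this information for the parts before the first $\#$ and after the last $\#$, and the aggregate of $f_P$ over the complete blocks in between. These summaries can be concatenated in $\cO(1)$ time.

We apply Lemma~\ref{lem:rauzy}. For each group, joining the last part of its word to the first part gives the aggregate over all the clusters on one cycle. We combine these values with their multiplicities. The total time is $\cO(k\log^2n)$.
\end{proof}

\subsection{Space Bounded by Grammar Size}

\begin{proof}[Proof of Theorem~\ref{thm:framework}(b)]
For every nonterminal $X$ we store $|X|$, $\nu(X)$, the position of one occurrence of $X$ in $T$, its rank in a topological order, and the list of rules that use it. With $\cO(g)$ words, any length-$m$ fragment of $T$ can be extracted in $\cO(m+\log n)$ time~\cite{CEKNP21}. We keep the patterns with stored answers as a sorted list of fragments, and search it by binary search.

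\step{Open clusters.}
An occurrence of $P$ at position $i$ of a string $S$ is \emph{marginal} if $i\le L$ or $i>|S|-m+1-L$. A cluster of $P$ in $S$ is \emph{open} if it contains a marginal occurrence, and \emph{closed} otherwise. Only the first and the last cluster can be open. An occurrence in a superstring that is not contained in $S$ starts, relative to $S$, before position $1$ or after position $|S|-m+1$. A closed cluster of $S$ is therefore a closed cluster of every superstring of $S$.

An occurrence in $X\to YZ$ is \emph{primary} if it starts in $Y$ and ends in $Z$. An occurrence in $X\to Y^k$ is primary if it starts in the first copy of $Y$ and ends beyond it. For each such rule, within the stored occurrence of $X$, put into $\mathcal{Z}_m$ all possible starts of primary occurrences and of marginal occurrences in the children. For a run-length rule, use only the first copy of $Y$. This adds at most $5L$ positions per rule.

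Call a rule \emph{touched} if it has a primary occurrence or a child with an open cluster. There are at most $w(P)$ primary occurrences and at most $w(P)$ touched rules. In an untouched rule, every cluster is a closed cluster of a child.

\step{Finding the primary occurrences.}
As usual~\cite{CEKNP21}, we represent each rule by a point. Its coordinates are the lexicographic ranks of the reverse of $Y$ and of $Z$ (or $Y^{k-1}$). For each of the $m-1$ ways of splitting $P$, the rules with a matching primary occurrence form a rectangle, which we find by binary search in $\cO((m+\log n)\log n)$ time. A linear-space range reporting structure~\cite{Cha88} lists its points in $\cO(\log n)$ time per rectangle and per point.

\step{Merging.}
We process the touched rules from children to parents using a priority queue. The queue initially holds the rules with a primary occurrence. Whenever a nonterminal turns out to have an open cluster, we insert the rules that use it, all of which are touched. An open cluster is represented by its first position, its last position, and its summary.

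For a rule $X\to YZ$, we list the open clusters of $Y$, the primary occurrences, and the open clusters of $Z$, in this order. We merge neighbors whose gap is at most $L$. The results are exactly the clusters of $X$ that are not closed clusters of $Y$ or $Z$. We keep the open ones and \emph{emit} the closed ones with multiplicity $\nu(X)$. The primary occurrences lie in a window shorter than $2m$, so they form an arithmetic progression~\cite{KRRW24}. Given its first element, last element, and size, its summary takes $\cO(\log m)$ time by doubling.

For a rule $X\to Y^k$, we create at query time $\cO(\log k)$ binary rules $Y^{i+j}\to Y^iY^j$ that generate $X$, compute their multiplicities from $\nu(X)$, and process them as above. The primary occurrences of such a rule are those shifts of the primary occurrences of $X$ by multiples of $|Y|$ that cross from $Y^i$ to $Y^j$ and fit in $Y^{i+j}$. For each primary occurrence of $X$, the admissible multiples form an interval. The progression is thus found with $\cO(1)$ time per primary occurrence of $X$.

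Finally, we emit the open clusters of $T$ once each. Every closed cluster of $T$ is a closed cluster in a unique lowest node of the resulting binary parse tree, and it is emitted on behalf of that node. Conversely, every emitted closed cluster is a cluster of $T$ in each of the nodes it stands for. Hence every cluster is accounted for exactly once. The total time is $\cO((m^2+w(P))\log^2n)$.
\end{proof}

\section{Optimal Query Time for Patterns with Few Borders}\label{sec:optimal}

We write the statistic as a sum of contributions of grammar rules. By Lemma~\ref{lem:thresholds}, each contribution is piecewise constant with few pieces, so a query becomes a range sum.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
We may assume $t\le n$. Let $\kappa=\lceil\log^8n\rceil$. The text has at most $\delta\kappa^2$ distinct substrings of length at most $\kappa$. We store their answers in a trie with perfect hashing~\cite{FKS84}, and assume from now on that $m>\kappa$.

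\step{Contributions of rules.}
Take a $\delta$-optimal run-length grammar and replace each run-length rule by $\cO(\log n)$ binary rules. This leaves $\cOt(\delta)$ rules. Write $F_S(P)$ for the statistic evaluated in a string $S$. For a rule $X\to YZ$, let $\Delta_X(P)=F_X(P)-F_Y(P)-F_Z(P)$. Telescoping over the parse tree gives
\[F_T(P)=\sum_X\nu(X)\,\Delta_X(P).\]

If no occurrence crosses from $Y$ to $Z$, then $\Delta_X(P)=0$. Otherwise the crossing occurrences overlap each other, and so belong to one cluster $C$ of $X$. All other clusters cancel, and $\Delta_X(P)=f(C)-f(C_Y)-f(C_Z)$. Here $C_Y$ and $C_Z$ are the parts of $C$ that lie in $Y$ and in $Z$, and $f(\emptyset)=0$.

Using the notation of Lemma~\ref{lem:thresholds} for $S=YZ$, define $\varphi_X(x,y)=\nu(X)\Delta_X(P_{x,y})$ if the reference occurrence is the leftmost crossing occurrence, and $\varphi_X(x,y)=0$ otherwise. Since $F$ is a shape statistic, $\varphi_X(x,y)$ is determined by the description of $(x,y)$. Moreover,
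\begin{equation}\label{eq:sum}
F_T(P)=\sum_X\ \sum_{x\,:\,P_{x,m-x}=P}\varphi_X(x,m-x).
\end{equation}

\step{Boxes.}
For each rule, take the set $\Lambda$ of Lemma~\ref{lem:thresholds} and add $0$, $|Y|$, and $|Z|$ to it. It cuts the integers into intervals. For each triple $(I,J,M)$ of these intervals such that some tame pair has $x\in I$, $y\in J$, and $x+y\in M$, we create a \emph{box}. Its value is $\varphi_X(x,y)$, which is the same for all such tame pairs. There are $\delta(t\log n)^{\cO(1)}$ boxes in total.

Fix an occurrence of $X$ in $T$, and let $\pi_X$ be the position at which $Z$ starts in it. If $P$ has at most $t$ borders, then all pairs in~\eqref{eq:sum} are tame. Hence $F_T(P)$ is the sum of the values of the boxes, each taken once for every $x$ such that $x\in I$, $m-x\in J$, $m\in M$, and $P$ occurs at position $\pi_X-x$.

\step{Few splits.}
To avoid trying every $x$, write $x=x'+j$, where $x'$ is a multiple of $\kappa$ and $0\le j<\kappa$. For each box and each such $j<\pi_X$, create an \emph{item} with the same value and with position $\pi=\pi_X-j$. The item \emph{matches} $x'$ if
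\begin{itemize}
\item $x'+j\in I$, $\ m-x'-j\in J$, and $m\in M$;
\item $P[1\dd x']$ is a suffix of $T[1\dd\pi-1]$, and $P[x'+1\dd m]$ is a prefix of $T[\pi\dd n]$.
\end{itemize}
Then $F_T(P)$ is the total value of the matching items, summed over the multiples $x'$ of $\kappa$ in $[0,m)$.

Sort the items once by the reverse of $T[1\dd\pi-1]$ and once by $T[\pi\dd n]$. The two string conditions select a range in each order. Represent an item by its two ranks and the six endpoints of $I-j$, $J+j$, and $M$. The items matching $x'$ are then the points in an orthogonal range in eight dimensions. A range tree~\cite{Ben80} returns their total value in $\cO(\log^8n)$ time, and it takes $\delta(t\log n)^{\cO(1)}$ words.

It remains to find the two ranges. We first find one occurrence of $P$ in $T$, or learn that there is none. This takes $\cO(m)$ time with the $\cO(r\log\log n)$-word index of~\cite{GNP20}. All strings to be compared are now fragments of $T$. Longest common extension and access queries on $T$ and on its reverse take $\cO(\log n)$ time with $\cOt(\delta)$ words~\cite{I17}, so binary search finds each range in $\cO(\log^2n)$ time. The total query time is $\cO(m+(m/\kappa)\log^8n)=\cO(m)$.
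\end{proof}

The borders of $P$ can be counted in $\cO(m)$ time. If the statistic is also mergeable, one index can therefore use Theorem~\ref{thm:optimal} when it applies and Theorem~\ref{thm:framework} otherwise. For the remark after Theorem~\ref{thm:optimal}, note that if $b<b'$ are border lengths, then the longer border has period $b'-b$. If its exponent is below $h$, then $b<(1-1/h)b'$.

\section{Applications}\label{sec:apps}

\subsection{Non-Overlapping Occurrences}

\defDSproblem{Non-Overlapping Occurrences Counting (NOC)}{A text $T$ of length $n$.}{Given a pattern $P$ of length $m$, return the size of a largest set of pairwise non-overlapping occurrences of $P$ in $T$.}

\begin{proof}[Proof of Corollary~\ref{cor:noc}]
The answer is the sum, over the overlap clusters $C$, of the size $f(C)$ of a largest non-overlapping subset of $C$. This is a shape statistic, so part~(b) follows from Theorem~\ref{thm:optimal}. For part~(a), we show that $f$ is mergeable. We use the decomposition into chunks from~\cite{BLOP02}.

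Let $p=\per(P)$ and $s=\lceil m/p\rceil$. Every gap is at least $p$, and every gap $d\ne p$ satisfies $d>m-p$. Indeed, if $d\le m-p$, then $p$ divides $d$ by the periodicity lemma. The union of the two occurrences then has period $p$, and it contains an occurrence between them.

Cut a cluster into \emph{chunks} at the gaps different from $p$. Two occurrences from different chunks overlap only if they are adjacent, since otherwise their distance exceeds $(m-p)+p$. Consider the greedy left-to-right selection, which is optimal. It enters a chunk of size $k$ with a bit $c$ that says whether the preceding occurrence in the cluster was selected. It selects $\lceil(k-c)/s\rceil$ occurrences of the chunk. It selects the last one exactly when $k>c$ and $s$ divides $k-c-1$.

The summary of a list records whether it is a single chunk, and the sizes of its first and last chunks. For each entering bit, it also records the number of occurrences selected in the chunks in between and the resulting bit. Two summaries are combined in $\cO(1)$ time, with the two facing chunks joined if the gap is $p$. Theorem~\ref{thm:framework} now gives both space bounds.
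\end{proof}

\subsection{Counting Consecutive Occurrences}

\defDSproblem{Consecutive Occurrences Counting (COC)}{A text $T$ of length $n$ and integers $\alpha\le\beta$.}{Given a pattern $P$ of length $m$, return the number of its gaps that lie in $[\alpha,\beta]$.}

The reporting version is due to Navarro and Thankachan~\cite{NT16}, and counting was considered in~\cite{Bals26,PT26}. Every gap of at most $\beta$ lies within a cluster, and the number of gaps in $[\alpha,\beta]$ is its own summary. Theorem~\ref{thm:framework}(b) gives the following.

\begin{corollary}
COC can be solved in $\delta$-optimal space with $\cO(m(m+\beta)\log^3n)$ query time.
\end{corollary}

\subsection{More Applications}

\begin{example}[Covered Positions]
An overlap cluster covers $m$ positions plus the sum of its gaps. This is mergeable. The total is also a combination of two shape statistics, namely the number of clusters and the sum of their gaps. All bounds of Corollary~\ref{cor:noc} thus hold for the number of positions of $T$ covered by $P$.
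\end{example}

\begin{example}[Overlapping Occurrences]
Take $\oplus=\max$. With $f(C)=|C|$, we obtain the size of a largest transitively overlapping set of occurrences. Three or more mutually overlapping occurrences lie in one chunk, and a chunk of size $k$ contains at most $\min\{k,s\}$ of them, with equality attained. The size of a largest mutually overlapping set is therefore also a cluster statistic. Both queries from~\cite{Bals26} have the bounds of Corollary~\ref{cor:noc}(a).
\end{example}

\begin{example}[Gap-Bounded Clusters]
Akram and Mieno~\cite{AM26} count the maximal groups of at least two occurrences with gaps at most $\beta$. They use $\cO(n\log n)$ words and allow $\beta$ to be part of the query. For fixed $\beta$, the count is mergeable if we record whether the first and last gaps of a list are at most $\beta$. It thus has the same bounds as COC.
\end{example}

\section{Limits of the Framework}\label{sec:limits}

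\subsection{Optimality as a Black Box}

Consider the cluster statistics with $\beta=0$ in which $\oplus$ is addition modulo two and $f_P(C)=H(P,|C|)$ for an oracle $H$ with values in $\{0,1\}$. Theorem~\ref{thm:framework} applies to them, with $\cOt(m^2)$ oracle calls per query. For the lower bound, preprocessing is unrestricted, and the deterministic query algorithm may read the whole index for free.

\begin{theorem}\label{thm:oracle}
For every constant $c$, there are arbitrarily long binary texts with the following property. For every scheme that stores at most $\delta\log^cn$ words, there are an oracle $H$ and a pattern of length $m=n^{\Omega(1)}$ on which the query makes $\Omega(m^2/\log^{c+2}n)$ oracle calls.
\end{theorem}
\begin{proof}
For large $M$, let $J=\lfloor M^2/\log^{c+2}M\rfloor$ and
\[T=\prod_{k=1}^{J}(\mathtt{a}^{2M}\mathtt{b})^k\,\mathtt{a}^{2M}\,\mathtt{bb}.\]
Then $M\le n=\cO(M^5)$, and $T$ has a grammar with $\cO(J)$ rules. The index therefore has fewer than $M^2/4$ bits. Consider the $M^2$ patterns $\mathtt{a}^x\mathtt{b}\mathtt{a}^y$ with $M<x,y\le2M$. Each has exactly one overlap cluster of each size in $[1,J]$, so its answer is $\sum_{k=1}^JH(P,k)\bmod2$.

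Choose these $M^2J$ oracle values uniformly at random, and fix any content of the index. Run all $M^2$ queries, stopping each after at most $J/2$ calls. At least $M^2/2$ of the patterns have an oracle value that no query has read. Conditioned on all values read, the correct answers for these patterns are independent uniform bits. All queries thus succeed with probability at most $2^{-M^2/2}$. By a union bound over the contents of the index, there is an oracle for which no content works. Some query must then make more than $J/2$ calls.
\end{proof}

\subsection{Patterns with Many Borders}

Theorem~\ref{thm:oracle} says nothing about a specific statistic. For NOC, we give a reduction from the following problem.

\defDSproblem{Three-Edge Path Counting}{A graph with layers $V_0,V_1,V_2,V_3$ and $E$ edges, each joining two consecutive layers.}{Given $A\in V_0$ and $B\in V_3$, return the number of three-edge paths from $A$ to $B$.}

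The trade-off of Goldstein et al.~\cite{GKLP17} for the decision version gives only linear query time in linear space; see~\cite{ZDK23} for improvements with more space. In view of the recent polynomial savings for offline set disjointness (see~\cite{KL26}), we do not conjecture that linear time is optimal. The next theorem is unconditional, and it measures how large an improvement a faster NOC index would bring.

\begin{theorem}\label{thm:paths}
Let $1\le\gamma\le2$. If NOC on binary texts has an index of $\cOt(\delta)$ words with $\cOt(m^\gamma)$ query time, then Three-Edge Path Counting has a data structure of $\cOt(E)$ words with $\cOt(E^{3\gamma/(2\gamma+2)})$ query time.
\end{theorem}
\begin{proof}
Two-edge paths can be counted in $\cO(E)$ words and $\cOt(\sqrt E)$ time: store the answers for pairs of vertices of degree above $\sqrt E$, and otherwise scan the smaller neighborhood. Let $D=E^{(2\gamma-1)/(2\gamma+2)}$. If $A$ or $B$ has degree at most $D$, we thus answer in $\cOt(D\sqrt E)$ time. Discard these vertices from $V_0$ and $V_3$, and number the remaining vertices of each of the two layers from $[1,N]$, where $N=\lceil E/D\rceil$.

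\step{The text.}
For $i\in V_1$, let $\mathcal{Y}_i$ contain $4N+2A-1$ and $4N+2A$ for each neighbor $A\in V_0$. For $j\in V_2$, let $\mathcal{W}_j$ contain $6N+2B$ and $6N+2B+1$ for each neighbor $B\in V_3$. For each edge $(i,j)\in V_1\times V_2$, let $e_1<\cdots<e_k$ be the elements of $\mathcal{Y}_i\cup\mathcal{W}_j$, and append to $T$ the segment
\[\mathtt{a}^{e_1}\mathtt{b}\,\mathtt{a}^{e_2}\mathtt{b}\cdots\mathtt{a}^{e_k}\mathtt{b}\,\mathtt{a}^{9N}\,\mathtt{bb}.\]
All elements of $\mathcal{Y}_i$ precede those of $\mathcal{W}_j$. With one nonterminal for the string of each $\mathcal{Y}_i$ and each $\mathcal{W}_j$, we get a grammar with $\cO(E)$ rules. Hence $\delta=\cO(E)$, and also $n=\cO(E^3)$.

\step{The query.}
Use the pattern $\mathtt{a}^x\mathtt{b}\mathtt{a}^y$ with $x=4N+2A$ and $x+y=6N+2B+1$. It has length $\cO(N)$, and $3\le y<4N<e_1$. Occurrences in different segments do not overlap. Within a segment, the pattern occurs around the $h$th letter $\mathtt{b}$, for $h\le k$, exactly when $e_h\ge x$, and it occurs nowhere else. Two occurrences overlap exactly when they are around the $(h-1)$th and the $h$th $\mathtt{b}$ and $e_h<x+y$.

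Let $u$ be the number of elements of $\mathcal{Y}_i$ that are at least $x$. Let $v$ be the number of elements of $\mathcal{W}_j$ that are smaller than $x+y$. The overlap graph of the segment consists of a path with $u+v$ vertices and of $|\mathcal{W}_j|-v$ isolated vertices. Its contribution to the count is
\[\Bigl\lceil\frac{u+v}2\Bigr\rceil+|\mathcal{W}_j|-v=\Bigl\lceil\frac u2\Bigr\rceil+\Bigl(\Bigl\lceil\frac v2\Bigr\rceil+|\mathcal{W}_j|-v\Bigr)-[\,u\text{ and }v\text{ are odd}\,].\]
The number $u$ depends only on $i$ and $A$, and it is odd exactly when they are adjacent. Likewise, $v$ depends only on $j$ and $B$, and it is odd exactly when they are adjacent. Summed over all segments, the first term depends only on $A$ and the second only on $B$, so we can store these sums in $\cO(N)$ words. The last term sums to the number of paths from $A$ to $B$.

One NOC query thus yields the answer in $\cOt(N^\gamma)$ time. Both $N^\gamma$ and $D\sqrt E$ are $\cO(E^{3\gamma/(2\gamma+2)})$.
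\end{proof}

The patterns in this reduction can have $\Theta(m)$ borders, so they are outside the scope of Corollary~\ref{cor:noc}(b). For such patterns, the best possible query time of NOC in $\cOt(\delta)$ space lies between $m$ and $\cOt(m^2)$, and we leave it open.

\end{document}
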